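\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Prim}{\mathcal{P}(\F_2)}
\newcommand{\Isom}{\mathrm{Isom}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]

\title[Bowditch representations: a short proof]{Bowditch representations in Gromov-hyperbolic spaces: a short proof of Schlich's characterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an isometric action of the free group of rank two on a geodesic $\delta$-hyperbolic space. Schlich proved, for visibility spaces, that if all primitive elements act hyperbolically and only finitely many primitive classes have stable norm at most $329\delta$, then the stable norm of primitive elements grows linearly with their word length. We give a short proof of this theorem and of the equivalences that accompany it. It rests on one inequality for the length of a product, which we obtain by choosing a basepoint of almost minimal displacement. The argument lowers the constant to $53\delta$ and does not need visibility.
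\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\X$ be a Gromov-hyperbolic space and let $\F_2=\langle a,b\rangle$ be the free group of rank two. Under a convex-cocompact representation $\rho:\F_2\to\Isom(\X)$, the translation length of $\rho(\gamma)$ is comparable to the cyclically reduced word length $\Vert\gamma\Vert$ for every $\gamma\in\F_2$. A larger class of representations, which matters for the dynamics of $\mathrm{Out}(\F_2)$ on character varieties, is obtained by requiring this only for \emph{primitive} elements, that is, members of a free basis. We write $\Prim$ for the set of primitive elements modulo conjugation and inversion, and $[\gamma]$ for the class of $\gamma$.

For $\mathrm{SL}(2,\C)$, Bowditch \cite{Bow98} and Tan--Wong--Zhang \cite{TWZ08} discovered that linear growth on primitive elements follows from two conditions that look much weaker, the \emph{$BQ$-conditions}: no primitive element has trace in $[-2,2]$, and only finitely many classes in $\Prim$ have trace of modulus at most $2$. Their proofs depend on trace identities. Schlich \cite{Sch25} extended the result to Gromov-hyperbolic spaces, and our purpose is to give a short proof of her theorem.

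\subsection{Four characterizations of Bowditch representations}
The role of the trace is played by the \emph{stable norm} $l_S(A)=\lim_{n\to\infty}\frac1n d(x,A^nx)$ of an isometry $A$. Hyperbolicity of $\X$ is meant in the sense of Rips, as in \cite{Sch25}.

\begin{Theorem}\label{thm:main}
Let $\X$ be a geodesic $\delta$-hyperbolic space, with $\delta>0$, and fix any constant $K_\delta\geq 53\delta$. For a representation $\rho:\F_2\to\Isom(\X)$, the following are equivalent.
\begin{enumerate}[label=\textup{(BQ\alph*)}]
\item\label{BQa} Every primitive element has hyperbolic image, and only finitely many $[\gamma]\in\Prim$ satisfy $l_S(\rho(\gamma))\leq K_\delta$.
\item\label{BQb} Every primitive element has hyperbolic image, and for each $K\geq0$ only finitely many $[\gamma]\in\Prim$ satisfy $l_S(\rho(\gamma))\leq K$.
\item\label{BQc} For each $K\geq K_\delta$, the subgraph $T_\rho(K)$ of the Farey tree (Definition \ref{def:T}) is finite.
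\item\label{BQd} There are $C>0$ and $D\geq0$ with $l_S(\rho(\gamma))\geq\frac1C\Vert\gamma\Vert-D$ for all $[\gamma]\in\Prim$.
\end{enumerate}
When they hold, $\rho$ is called a \emph{Bowditch representation}, and one can take $D=0$.
\end{Theorem}

\begin{Remark}\leavevmode
\begin{enumerate}[label=\arabic*.]
\item Theorem 1.1 of \cite{Sch25} is the case where $K_\delta=329\delta$ and $\X$ is a \emph{visibility space}, meaning that distinct boundary points are joined by a geodesic. Neither statement assumes that $\X$ is proper.
\item The condition $\delta>0$, implicit in \cite{Sch25}, is necessary. If $a$ and $b$ translate $\R$ by $1$ and $\sqrt2$, then \ref{BQa} holds with the constant $0$ while \ref{BQb} fails. For real trees, the theorem applies with every $\delta>0$.
\end{enumerate}
\end{Remark}

Related characterizations were obtained by Lawton--Maloni--Palesi \cite{LMP25} in $\mathrm{SU}(2,1)$ and by Fl\'echelles \cite{Fle25} for a class of representations in $\Isom(\mathbb H^n)$, in both cases with a threshold that depends on the representation. Bowditch representations coincide with Minsky's primitive-stable representations. This is due to Lee--Xu \cite{LX20} and Series \cite{Ser19} in $\mathrm{PSL}(2,\C)$, and to Schlich \cite{Sch22}, starting from \ref{BQd}, in hyperbolic visibility spaces. We use none of these results; see \cite{CMS26} for a survey.

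\subsection{The ingredients of the proof}
The geometric input is the following inequality (Proposition \ref{prop:product}). With $C_\delta=52\delta$, any two isometries of stable norm greater than $C_\delta$ satisfy
\begin{equation}\label{eq:product}
\max\{l_S(AB),\,l_S(AB^{-1})\}\geq l_S(A)+l_S(B)-C_\delta .
\end{equation}
This inequality, and the idea of using it in place of the trace identities, are due to Schlich \cite[Proposition 4.1]{Sch25}, who proves it with the constant $256\delta$ when $A$ and $B$ have no common fixed point at infinity. Our proof of Theorem \ref{thm:main} is shorter than hers for three reasons.

First, we prove \eqref{eq:product} by looking at a single point, one that almost minimizes $d(x,Ax)+d(x,Bx)$. This replaces the case analysis on the relative position of two axes in \cite[Section 4]{Sch25}. It also needs no hypothesis on fixed points, so the proof of irreducibility by Busemann functions \cite[Section 3]{Sch25} becomes unnecessary. Such basepoints are a known tool in the study of growth in groups; see Delzant--Steenbock \cite{DS20} and Breuillard--Fujiwara \cite{BF21}. Other inequalities for stable norms were derived directly from the four-point condition by Oreg\'on-Reyes \cite{Ore18}.

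Second, we apply \eqref{eq:product} to pairs that do not come from a basis. Used for $A^mB$ and $A^m$, it gives the linear growth of $l_S(A^nB)$ at once. This replaces the separate geometric arguments of \cite[Section 5]{Sch25}.

Third, we conclude by one induction on word length. The underlying idea, to propagate a superadditivity inequality along the Farey tree, is Bowditch's \cite{Bow98}, and Lemma \ref{lem:defective} is a variant of the arguments on forks and escaping rays in \cite{Bow98} and \cite[Section 6]{Sch25}. We run the argument towards the root, which bounds the depth at which superadditivity can fail. As a result we need neither an orientation of the tree, nor connectedness of sublevel sets, nor sinks or auxiliary subtrees.

We quote three classical facts: the four-point inequality, the Morse lemma (only for the boundary points that appear in \ref{BQc}), and Nielsen's theorem on primitive elements. No result of \cite{Sch25} is assumed.

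\subsection{Organization of the paper}
Section \ref{sec:prelim} recalls the background. Inequality \eqref{eq:product} is proved in Section \ref{sec:product} and applied to $A^nB$ in Section \ref{sec:neighbours}. Section \ref{sec:farey} shows that \ref{BQa}, \ref{BQb} and \ref{BQd} are equivalent, and Section \ref{sec:tree} adds \ref{BQc}.

\section{Preliminaries on hyperbolic spaces}\label{sec:prelim}

From now on $\delta>0$, and $(\X,d)$ is a geodesic space in which each side of a geodesic triangle lies within $\delta$ of the union of the other two sides.

\subsection{The four-point inequality}
Write $(x|y)_w=\frac12\big(d(w,x)+d(w,y)-d(x,y)\big)$ for the Gromov product. By \cite[Lemma 11.27]{DK18}, all $x,y,z,w\in\X$ satisfy
\begin{equation}\label{eq:gromov}
(x|y)_w\geq\min\{(x|z)_w,\,(y|z)_w\}-3\delta .
\end{equation}
In terms of distances, this reads
\begin{equation}\label{eq:four}
d(x,y)+d(z,w)\leq\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+6\delta .
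\end{equation}

\subsection{Stable norm and hyperbolic isometries}\label{subsec:stable}
A sequence $(z_i)_{i\in\Z}$ is a \emph{quasi-geodesic} if $i\mapsto z_i$ is a quasi-isometric embedding. By the Morse lemma \cite[Theorem III.H.1.7]{BH99}, $z_j$ is then uniformly close to every geodesic $[z_i,z_k]$ with $i\leq j\leq k$. Consequently the two ends of a quasi-geodesic converge to \emph{distinct} points of $\partial\X$.

The stable norm does not depend on the basepoint and is invariant under conjugation. It satisfies $l_S(A^n)=|n|\,l_S(A)$ for $n\in\Z$, and $l_S(A)\leq d(x,Ax)$ for $x\in\X$. An isometry $A$ is \emph{hyperbolic} if $(A^ix)_{i\in\Z}$ is a quasi-geodesic, or equivalently if $l_S(A)>0$. The limits of this sequence as $i\to\pm\infty$ are denoted $A^\pm$.

\subsection{A local-to-global lemma}
The next lemma is classical and goes back to Gromov \cite{Gro87}. We prove it in order to fix the constants.

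\begin{Lemma}\label{lem:chain}
Let $(x_i)_{i\geq0}$ satisfy $(x_{i-1}|x_{i+1})_{x_i}\leq10\delta$ and $d(x_{i-1},x_i)>26\delta$ for all $i\geq1$. Then, for all $n$,
\[
d(x_0,x_n)\geq\sum_{i=1}^n\big(d(x_{i-1},x_i)-26\delta\big).
\]
\end{Lemma}

\begin{proof}
It is enough to show that $(x_0|x_{i+1})_{x_i}\leq13\delta$ for all $i\geq0$, since this says that $d(x_0,x_{i+1})\geq d(x_0,x_i)+d(x_i,x_{i+1})-26\delta$. The bound is trivial for $i=0$. If it holds for $i$, then
\[
(x_0|x_i)_{x_{i+1}}=d(x_i,x_{i+1})-(x_0|x_{i+1})_{x_i}>13\delta .
\]
By \eqref{eq:gromov}, the smaller of $(x_0|x_i)_{x_{i+1}}$ and $(x_0|x_{i+2})_{x_{i+1}}$ is at most $(x_i|x_{i+2})_{x_{i+1}}+3\delta\leq13\delta$. Hence $(x_0|x_{i+2})_{x_{i+1}}\leq13\delta$.
\end{proof}

\section{Length of a product of two isometries}\label{sec:product}

\begin{Proposition}\label{prop:product}
Let $C_\delta=52\delta$. If $A$ and $B$ are isometries with $l_S(A)>C_\delta$ and $l_S(B)>C_\delta$, then
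\[
\max\{l_S(AB),\,l_S(AB^{-1})\}\geq l_S(A)+l_S(B)-C_\delta .
\]
\end{Proposition}

The key observation is that if three of the four points $A^{\pm1}x$, $B^{\pm1}x$ lie in the same direction from $x$, then a step in that direction gives a better basepoint.

\begin{Lemma}\label{lem:step}
Let $G,H$ be isometries and let $x\in\X$ satisfy $d(x,Gx)\geq14\delta$. Suppose that $(Gx|Hx)_x$ and $(G^{-1}x|Hx)_x$ both exceed $10\delta$. Then some $y\in\X$ satisfies
\[
d(y,Hy)\leq d(x,Hx)\qquad\text{and}\qquad d(y,Gy)\leq d(x,Gx)-2\delta .
\]
\end{Lemma}

\begin{proof}
As $d(x,Hx)\geq(Gx|Hx)_x>10\delta$, we can take $y$ on a geodesic $[x,Hx]$ with $d(x,y)=10\delta$. Then
\[
d(y,Hy)\leq d(y,Hx)+d(Hx,Hy)=d(y,Hx)+d(x,y)=d(x,Hx).
\]
Put $L=d(x,Gx)=d(x,G^{-1}x)$. Since $(y|Hx)_x=10\delta$, inequality \eqref{eq:gromov} gives $(y|G^{\pm1}x)_x\geq7\delta$, that is, $d(y,G^{\pm1}x)\leq L-4\delta$. Now apply \eqref{eq:four}, noting that $d(Gy,x)=d(y,G^{-1}x)$:
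\begin{align*}
d(y,Gy)+L&\leq\max\{d(y,Gx)+d(Gy,x),\ d(y,x)+d(Gy,Gx)\}+6\delta\\
&\leq\max\{2L-8\delta,\ 20\delta\}+6\delta=2L-2\delta .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
Let $E(x)=d(x,Ax)+d(x,Bx)$, and choose $x$ with $E(x)<\inf E+2\delta$. Call $(i,j)\in\{\pm1\}^2$ \emph{bad} if $(A^ix|B^jx)_x>10\delta$. Two bad pairs cannot differ in exactly one coordinate. Otherwise Lemma \ref{lem:step}, with $(G,H)=(A,B^j)$ or $(B,A^i)$, would give a point $y$ with $E(y)\leq E(x)-2\delta$. So all bad pairs have the same product $ij$. Replacing $B$ by $B^{-1}$ changes neither $E$ nor the statement, so we may assume that no pair with $ij=-1$ is bad:
\[
(A^{-1}x|Bx)_x\leq10\delta\qquad\text{and}\qquad(B^{-1}x|Ax)_x\leq10\delta .
\]
Consider the sequence $x,\ Ax,\ ABx,\ ABAx,\ (AB)^2x,\dots$ The Gromov products at its successive points alternate between these two numbers. Its successive distances alternate between $d(x,Ax)\geq l_S(A)$ and $d(x,Bx)\geq l_S(B)$. Lemma \ref{lem:chain} therefore gives
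\[
d(x,(AB)^nx)\geq n\big(l_S(A)+l_S(B)-52\delta\big).
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Growth along the Farey neighbours of an element}\label{sec:neighbours}

Given a representation $\rho:\F_2\to\Isom(\X)$, we write $l_\rho(\gamma)=l_S(\rho(\gamma))$.

\begin{Lemma}\label{lem:neighbours}
Suppose that $\rho$ satisfies \ref{BQa} and let $\{u,v\}$ be a basis of $\F_2$. Then $l_\rho(u^nv)\geq\lfloor n/2\rfloor\,l_\rho(u)$ for all large $n$.
\end{Lemma}

\begin{proof}
The elements $u^kv$ are primitive, and abelianization shows that their classes are distinct. Write $n=2m+e$ with $e\in\{0,1\}$. By \ref{BQa}, both $l_\rho(u^{m+e}v)$ and $l_\rho(u^m)=m\,l_\rho(u)$ exceed $C_\delta$ when $n$ is large. The products $u^{m+e}v\cdot u^{m}$ and $u^{m+e}v\cdot u^{-m}$ are conjugate to $u^nv$ and $u^ev$, so Proposition \ref{prop:product} gives
\[
\max\{l_\rho(u^nv),\,l_\rho(u^ev)\}\geq l_\rho(u^{m+e}v)+m\,l_\rho(u)-C_\delta\geq m\,l_\rho(u).
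\]
For large $n$ the right-hand side exceeds both $l_\rho(v)$ and $l_\rho(uv)$, so the maximum is $l_\rho(u^nv)$.
\end{proof}

The following consequence is needed only for \ref{BQc}.

\begin{Corollary}\label{cor:ends}
In the same situation, $A=\rho(u)$ and $B=\rho(v)$ satisfy $B(A^+)\neq A^-$ and $B(A^-)\neq A^+$.
\end{Corollary}

\begin{proof}
Fix $x\in\X$. Put $z_i=A^ix$ for $i<0$ and $z_i=BA^ix$ for $i\geq0$. The distances $d(z_i,z_{i+1})$ are bounded, and $d(z_i,z_j)\geq|i-j|\,l_S(A)$ within each half of the sequence. For $m>0$ and $n\geq0$ with $m+n$ large, Lemma \ref{lem:neighbours} gives
\[
d(z_{-m},z_n)=d(x,A^mBA^nx)\geq l_S(A^{m+n}B)\geq\lfloor(m+n)/2\rfloor\,l_S(A).
\]
So $(z_i)$ is a quasi-geodesic, and its endpoints $A^-$ and $B(A^+)$ are distinct. For the second claim, use the basis $\{u^{-1},v\}$.
\end{proof}

\section{The Farey tree and the main equivalences}\label{sec:farey}

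\subsection{Standard pairs and primitive elements}\label{subsec:standard}
We describe one half of the Farey tree as a rooted binary tree of unordered bases. The root is $\{a,b\}$, and the two \emph{children} of $\{u,v\}$ are $\{u,uv\}$ and $\{v,vu\}$. The bases obtained in this way are the \emph{standard pairs}, and their members are the \emph{standard words}. Every standard word other than $a$ and $b$ equals $uv$ for some standard pair $\{u,v\}$. Standard words are positive words in $a$ and $b$. Hence $\Vert uv\Vert=\Vert u\Vert+\Vert v\Vert$, and each class in $\Prim$ contains only finitely many of them.

Write $\bar\gamma\in\Z^2$ for the abelianization of $\gamma\in\F_2$. By Euclid's algorithm, every pair $(p,q)$ of coprime non-negative integers is the abelianization of a standard word. Indeed, write $(p,q)=i\bar u+j\bar v$ with $\{u,v\}$ standard, with integers $i\geq j\geq0$, and with $i+j$ minimal. Since also $(p,q)=(i-j)\bar u+j\,\overline{uv}$, minimality forces $j=0$, and then $i=1$. Nielsen's theorem \cite{Nie17} states that primitive elements of $\F_2$ with the same abelianization are conjugate. Therefore \emph{every class in $\Prim$ contains a standard word for the root $\{a,b\}$ or for the root $\{a,b^{-1}\}$}.

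\subsection{Defective pairs}
Let $\rho$ be any representation, and set
\[
f(\gamma)=l_\rho(\gamma)-C_\delta .
\]
Call $\gamma$ \emph{long} if $f(\gamma)>\delta$, that is, if $l_\rho(\gamma)>53\delta$, and \emph{short} otherwise. Call a standard pair $\{u,v\}$ \emph{defective} if $u$ and $v$ are both long and $f(uv)<f(u)+f(v)$. The order of $u$ and $v$ is irrelevant, because $f(uv)=f(vu)$.

\begin{Lemma}\label{lem:defective}
There are only finitely many defective pairs.
\end{Lemma}

\begin{proof}
Suppose that the child $\{u,uv\}$ of $\{u,v\}$ is defective. Proposition \ref{prop:product}, applied to $\rho(uv)$ and $\rho(u)$, gives
\[
\max\{f(uv\cdot u),\,f(v)\}\geq f(uv)+f(u).
\]
By defectiveness, $f(uv\cdot u)$ is less than the right-hand side. Hence
\[
f(v)\geq f(uv)+f(u)>f(uv)+\delta .
\]
Thus $v$ is long and $f(uv)<f(u)+f(v)$, so the parent $\{u,v\}$ is defective too. Moreover, the sum of $f$ over the parent exceeds its sum over the child by more than $\delta$. Climbing from a defective pair of depth $n$ to the root, we obtain $f(a)+f(b)>n\delta$. This bounds $n$, and there are finitely many pairs at each depth.
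\end{proof}

\subsection{Linear growth}

\begin{Proposition}\label{prop:linear}
If $\rho$ satisfies \ref{BQa}, then it satisfies \ref{BQd} with $D=0$.
\end{Proposition}

\begin{proof}
Replacing $b$ by $b^{-1}$ affects neither \ref{BQa} nor the word length. By Section \ref{subsec:standard}, it therefore suffices to bound $l_\rho(w)/\Vert w\Vert$ away from $0$ on standard words $w$. By \ref{BQa}, there are finitely many short standard words, and $l_\rho$ is positive on them. So it is enough to find $c>0$ such that
\begin{equation}\label{eq:goal}
f(w)\geq c\Vert w\Vert\qquad\text{for every long standard word }w.
\end{equation}

Say that a long standard word $w$ \emph{splits} if $w=uv$, where $u$ and $v$ are long standard words and $f(w)\geq f(u)+f(v)$. In that case \eqref{eq:goal} for $u$ and $v$ implies \eqref{eq:goal} for $w$, with the same $c$. By induction on $\Vert w\Vert$, we only need a constant $c$ that works for the long standard words that do not split. Such a word $w$ is of one of two kinds.
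\begin{itemize}
\item \emph{$w$ is $a$, $b$, or a product of the two members of a defective pair.} By Lemma \ref{lem:defective}, there are finitely many such words.
\item \emph{$w$ is $uv$ or $vu$, where $\{u,v\}$ is standard and $u$ is short.} If $\Vert v\Vert>\Vert u\Vert$, then $v=uv'$, where $\{u,v'\}$ is the parent of $\{u,v\}$. Repeating this, we see that $w$ is conjugate to $u^nt$ for some $n\geq1$ and some standard pair $\{u,t\}$ with $\Vert t\Vert\leq\Vert u\Vert$. There are finitely many choices for $u$, hence for $(u,t)$. For each of them, Lemma \ref{lem:neighbours} gives
\[
\liminf_{n\to\infty}\frac{f(u^nt)}{\Vert u^nt\Vert}\geq\frac{l_\rho(u)}{2\Vert u\Vert}>0 .
\]
\end{itemize}
The ratios $f(w)/\Vert w\Vert$ of these words are positive, since the words are long. We have just seen that they lie in the union of a finite set and finitely many sequences with positive lower limit. Their infimum $c$ is therefore positive.
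\end{proof}

\begin{Theorem}\label{thm:abd}
Conditions \ref{BQa}, \ref{BQb} and \ref{BQd} are equivalent.
\end{Theorem}

\begin{proof}
Clearly \ref{BQb} implies \ref{BQa}, which implies \ref{BQd} by Proposition \ref{prop:linear}. Assume \ref{BQd}. The finiteness in \ref{BQb} holds because only finitely many classes have word length at most $C(K+D)$. For hyperbolicity we argue as in \cite{Sch25}. If $\{u,v\}$ is a basis and $x\in\X$, then $\Vert u^nv\Vert\geq|n\bar u+\bar v|_1\geq n-\Vert v\Vert$, so
\[
d(x,\rho(u)^nx)+d(x,\rho(v)x)\geq l_\rho(u^nv)\geq\tfrac1C\big(n-\Vert v\Vert\big)-D .
\]
Dividing by $n$ and letting $n\to\infty$ gives $l_\rho(u)\geq1/C>0$.
\end{proof}

\section{The tree \texorpdfstring{$T_\rho(K)$}{T(K)} and the end of the proof}\label{sec:tree}

We recall the construction of \cite[Section 7.1]{Sch25}. The Farey tree is the planar trivalent tree dual to the Farey tessellation. Its complementary regions correspond bijectively to the classes in $\Prim$, and each edge borders exactly two regions. For each region $X$, fix a basis $\{u,v\}$ with $X=[u]$. The boundary of $X$ is a line of edges $e_n(X)$, $n\in\Z$, where $e_n(X)$ separates $X$ from $[u^nv]$.

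\begin{Definition}\label{def:T}
Let $K\geq0$. For a region $X$, put $A=\rho(u)$, $B=\rho(v)$ and, for each sign,
\[
n_\pm(X)=
\begin{cases}
\max\Big\{N_\pm,\ \dfrac{K+k_\pm}{l_S(A)}\Big\}&\text{if $A$ is hyperbolic and }B(A^\pm)\neq A^\mp,\\[2mm]
+\infty&\text{otherwise.}
\end{cases}
\]
Here $N_\pm$ and $k_\pm$ are non-negative real numbers attached to $(A,B)$. Let $J_\rho(K,X)$ be the union of the edges $e_n(X)$ with $-n_-(X)\leq n\leq n_+(X)$, and let
\[
T_\rho(K)=\bigcup_{l_\rho(X)\leq K}J_\rho(K,X).
\]
\end{Definition}

Condition \ref{BQc} asks that $T_\rho(K)$ have finitely many edges. In a visibility space, Schlich takes for $N_\pm$ and $k_\pm$ the values given by the explicit formulas of \cite[Proposition 5.1]{Sch25}. The values play no role below: the proof works for every choice, and in particular for hers.

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:abd}, it remains to show that \ref{BQb} implies \ref{BQc} and that \ref{BQc} implies \ref{BQa}.

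Assume \ref{BQb}. Then $T_\rho(K)$ is a union of finitely many arcs $J_\rho(K,X)$. Each of them is finite, because $n_\pm(X)<\infty$ by Corollary \ref{cor:ends}. This is \ref{BQc}.

Assume \ref{BQc}. Each region $X$ with $l_\rho(X)\leq K_\delta$ contributes the edge $e_0(X)$ to $T_\rho(K_\delta)$, and an edge borders only two regions. So there are finitely many such regions. If a primitive element $u$ had non-hyperbolic image, then $l_\rho(u)=0$, and $T_\rho(K_\delta)$ would contain the whole boundary of $[u]$, which is infinite. Hence \ref{BQa} holds.
\end{proof}

\end{document}
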